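\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\def\dd{\mathrm{d}}
\def\M{{\cal M}}
\def\N{{\cal N}}
\def\GN{G_{\rm N}}
\numberwithin{equation}{section}

\title{Existence and stability of stars with broken Vainshtein screening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In scalar-tensor theories beyond Horndeski, Newton's law is modified inside matter by a term of amplitude $\epsilon$. Saito et al.\ showed that stars require $\epsilon<1/6$. We strengthen this bound in two ways. First, we prove that stars also require $\epsilon>-4$, whatever they are made of, and that the interval $-4<\epsilon<1/6$ is exact: inside it, a star of finite radius exists at every central density for a broad class of equations of state. Second, we derive the dispersion relation of sound, in an arbitrary direction, in the quadratic degenerate theories that produce the modified law. We find that oblique sound waves have a gradient instability in every star with a gaseous envelope, for either sign of $\epsilon$ and however small it is. The argument covers all these theories with $\epsilon\neq0$, except for a region of large couplings that is already observationally excluded. For the classical equations, stellar stability therefore leaves only $\epsilon=0$.
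\end{abstract}

\section{Introduction}

The accelerated expansion of the Universe has motivated many extensions of general relativity that contain one additional scalar field. They include the theories of Horndeski \cite{Horndeski}, the theories beyond Horndeski \cite{GLPV} and the degenerate higher-order scalar-tensor (DHOST) theories \cite{LN}. Such models pass Solar system tests through the Vainshtein mechanism \cite{Vainshtein}, in which derivative self-interactions hide the scalar near massive bodies.

Beyond Horndeski, the screening fails inside matter \cite{KWY,CK,LSYN,DV}. The gravitational acceleration in a nonrelativistic spherical body is
\beq
\label{law}
\Phi'=\GN\left(\frac{\M}{r^2}-\epsilon\,\M''\right),\qquad \M(r)=4\pi\int_0^r s^2\rho(s)\,\dd s\,,
\eeq
where a prime denotes $\dd/\dd r$. Much of the literature uses $\Upsilon=-4\epsilon$. The corresponding Lane-Emden equation was obtained in Refs.~\cite{KS,Saito}. Saito et al.\ \cite{Saito} observed that gravity is repulsive at the center when $\epsilon>1/6$, which gives a bound independent of the equation of state.

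This bound has since been refined for positive $\epsilon$. In a specific relativistic model, it becomes $\epsilon<1/9$ for a star whose central pressure equals its energy density \cite{Babichev}. Babichev and Leh\'ebel \cite{BL} computed the speed of radial sound waves and found that homogeneous dust is unstable when $\epsilon>0$. For negative $\epsilon$, a uniform-density estimate suggested a radial instability at $\epsilon\lesssim-2$ \cite{SKK}, but to our knowledge no universal bound has been established. Observations give $\epsilon>-0.035$ from white dwarfs \cite{SSL} and $|\epsilon|\lesssim10^{-3}$ from helioseismology \cite{SL}. A separate constraint, unrelated to stars, comes from the decay of gravitational waves \cite{Creminelli}.

Less is known away from spherical symmetry. Takahashi and Motohashi \cite{TM} showed that stealth black holes in shift-symmetric DHOST theories suffer from gradient instabilities or strong coupling in vacuum. An angular instability has also been found for compact stars in a Horndeski model with a static scalar \cite{KT}. Recently, Kobayashi and Takadera \cite{KTak} studied slightly nonspherical sources in the static approximation and found unscreened multipoles. The need for a nonradial treatment of sound in the presence of the force (\ref{law}) was pointed out in Refs.~\cite{SKK,BL}.

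Our aim is to determine for which $\epsilon$ stars can exist, and for which $\epsilon$ they can be stable. The answer to the first question is $-4<\epsilon<1/6$, and it holds in any theory that gives eq.~(\ref{law}). The second question requires the field equations of the underlying theory. In quadratic DHOST theories we find that both signs of $\epsilon$ lead to an instability of the stellar fluid, which cannot be seen with radial waves.

Section \ref{sec:static} treats equilibrium configurations. Section \ref{sec:waves} derives the dispersion relation and the instability, and section \ref{sec:summary} summarizes the results and their limitations. Appendix \ref{app:eft} contains the nonrelativistic reduction of the action, and appendix \ref{app:exist} the existence proof.

\section{Equilibrium configurations in modified gravity}
\label{sec:static}

\subsection{Modified virial theorem}

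By a star we mean a solution of the hydrostatic equation
\beq
\label{hydro}
P'=-\GN\rho\left(\frac{\M}{r^2}-\epsilon\,\M''\right)
\eeq
with a finite radius $R$. We take $\rho$ and $P$ to be continuous on $[0,R]$, continuously differentiable on $(0,R)$, positive for $r<R$ and zero at $r=R$. A jump of the density at the surface would put a delta function in eq.~(\ref{law}). For $r\geq R$, $\M$ equals the total mass $M$.

Multiply eq.~(\ref{hydro}) by $4\pi r^3$ and use $4\pi r^3\rho=r\M'$. The result can be written as
\beq
\label{local}
\left[4\pi r^3P+\frac{\GN\M^2}{2r}-\frac{\epsilon\,\GN}{2}\,r\M'^2\right]'
=12\pi r^2P-\frac{\GN}{2}\left(\frac{\M^2}{r^2}+\epsilon\,\M'^2\right).
\eeq
The bracket vanishes at the center and equals $\GN M^2/2R$ at the surface. Since $M^2/R=\int_R^\infty \M^2r^{-2}\dd r$, we obtain
\beq
\label{virial}
3\int P\,\dd V=-W\,,\qquad W\equiv-\frac{\GN}{2}\int_0^\infty\left(\frac{\M^2}{r^2}+\epsilon\,\M'^2\right)\dd r\,.
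\eeq
The functional derivative of $W$ with respect to $\rho$ is $\Phi$, so $W$ is the gravitational energy. No equation of state has been used.

\subsection{Universal lower bound on $\epsilon$}

We now show that \emph{no star exists for $\epsilon\leq-4$.} The two terms in $W$ are the two sides of Hardy's inequality \cite{HLP}. Explicitly,
\beq
\left(2\M'-\frac{\M}{r}\right)^2=4\M'^2-\frac{\M^2}{r^2}-2\left(\frac{\M^2}{r}\right)',
\eeq
and $\M^2/r$ vanishes both at the center and at infinity. Equation (\ref{virial}) thus becomes
\beq
\label{hardy}
3\int P\,\dd V=\frac{\GN}{2}\int_0^\infty\left[(4+\epsilon)\,\M'^2-\left(2\M'-\frac{\M}{r}\right)^2\right]\dd r\,.
\eeq
The left-hand side is positive, and therefore
\beq
\epsilon>-4\,,\qquad\text{that is,}\qquad \Upsilon<16\,.
\eeq

Physically, the gravitational energy of every mass distribution is positive when $\epsilon\leq-4$, so that nothing can be bound. This obstruction is global. At the center, where the upper bound originates, gravity is in fact stronger than Newtonian for $\epsilon<0$.

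For anisotropic stresses, with $P_r'+2(P_r-P_t)/r=-\rho\Phi'$, the same steps give eq.~(\ref{hardy}) with $3P$ replaced by $P_r+2P_t$. The bound therefore also applies to collisionless spherical systems of finite extent.

\subsection{Existence of stars for $-4<\epsilon<1/6$}
\label{sec:exist}

No further restriction follows from equilibrium alone. Consider an equation of state $P(\rho)$, positive and twice continuously differentiable for $\rho>0$, such that
\begin{itemize}
\item[(i)] $\dd\ln P/\dd\ln\rho\geq\gamma$ for some constant $\gamma>6/5$;
\item[(ii)] $\rho^{-1}\dd P/\dd\rho$ is a nonincreasing function of $\rho$. This is required only if $\epsilon>0$.
\end{itemize}
Both conditions hold for the degenerate electron gas and for polytropes $P=K\rho^{1+1/n}$ with $1\leq n<5$. The following statement is proved in appendix \ref{app:exist}.
\begin{quote}
\emph{For any such equation of state and any central density $\rho_{\rm c}>0$, a star with outward decreasing pressure, $P'<0$ on $(0,R)$, exists if and only if}
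\beq
\label{window}
-4<\epsilon<1/6\,.
\eeq
\emph{It is then unique.}
\end{quote}

The proof uses the enthalpy $h(\rho)=\int_0^\rho\dd P/\rho$, in terms of which eq.~(\ref{hydro}) reads
\beq
\label{weq}
w'=-\frac{\GN\M}{r^2}\,,\qquad w\equiv h-\epsilon\,\GN\M'\,.
\eeq
This implies $(\M w)'=\M'h-\GN(\M^2/r^2+\epsilon\M'^2)$. Subtracting it from twice eq.~(\ref{local}) gives
\beq
\label{poho}
J'=4\pi r^2(6P-\rho h)\,,\qquad J\equiv8\pi r^3P+\frac{\GN\M^2}{r}-\epsilon\,\GN\, r\M'^2-\M w\,.
\eeq
This is an identity of Pohozaev type, of the kind used to decide whether stars are finite in standard gravity \cite{Pohozaev,Simon}. Its right-hand side does not contain $\epsilon$.

We can now settle the modified Lane-Emden problem for every index $n>0$. For a polytrope $\rho h=(n+1)P$, and at the surface of a star $J=\GN M^2/R$. Hence
\beq
(5-n)\int P\,\dd V=\frac{\GN M^2}{R}\,,
\eeq
as in Newtonian gravity \cite{Chandra}, and $n\geq5$ is impossible. For $n<1$ and $\epsilon>0$, the ratio $h/\rho$ tends to zero at the surface, so $w<0$ just below it. This contradicts $w=\int_r^R\GN\M s^{-2}\dd s>0$. The statement above covers all other cases. Thus \emph{a polytropic star with decreasing pressure exists if and only if}
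\beq
-4<\epsilon\leq0\,,\quad 0<n<5\,,\qquad\text{\emph{or}}\qquad 0<\epsilon<1/6\,,\quad 1\leq n<5\,.
\eeq
In particular, the polytropes with $n<1$, which were discarded in Ref.~\cite{Saito}, have finite mass and radius when $-4<\epsilon\leq0$.

As a check, the solution for $n=1$ in Ref.~\cite{Saito} is a hypergeometric function of $\epsilon r^2$ with parameters $\frac54\pm\frac14\sqrt{(4+\epsilon)/\epsilon}$. These are complex, and the function oscillates, precisely when $-4<\epsilon<0$.

\section{Sound waves beyond spherical symmetry}
\label{sec:waves}

\subsection{Nonrelativistic field equations}

We now specialize to quadratic DHOST theories of class Ia, which include the quartic theories beyond Horndeski considered in Ref.~\cite{Saito}. We make the approximations that lead to eq.~(\ref{law}): fields are weak, and the body lies deep inside its Vainshtein radius. We assume no symmetry, and we keep time derivatives on the dynamical time scale of the body. Appendix \ref{app:eft} shows that the Lagrangian then reduces to
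\beq
\label{lag}
{\cal L}={\cal L}_{\rm fluid}-\rho\,U-\frac{|\nabla U|^2}{8\pi G}+\left(a\rho+\frac{b\,\sigma_2}{4\pi G}\right)\N\,,\qquad
\N\equiv U-\dot\varphi+\frac12|\nabla\varphi|^2\,.
\eeq
Here ${\cal L}_{\rm fluid}$ describes a nonrelativistic perfect fluid, $U$ is a metric potential and $\varphi$ is the scalar perturbation. The constants $G>0$, $a$ and $b$ depend on the theory. We write
\beq
\sigma_2=\frac12\left[(\nabla^2\varphi)^2-(\partial_i\partial_j\varphi)^2\right],\qquad
\sigma_3=\det(\partial_i\partial_j\varphi)\,,\qquad
S^{ij}[f]=\delta_{ij}\nabla^2f-\partial_i\partial_jf\,.
\eeq

The fluid obeys the Euler equation in the potential $\Phi=U-a\N$. Varying $U$ gives
\beq
\label{Ueq}
\nabla^2U=4\pi G(1-a)\rho-b\,\sigma_2\,.
\eeq
To vary $\varphi$, note that $\delta\sigma_2=S^{ij}[\varphi]\,\partial_i\partial_j\delta\varphi$ and $\partial_iS^{ij}=0$. With $I=4\pi Ga\rho+b\sigma_2$, one finds $\dot I-\nabla\cdot(I\nabla\varphi)+b\,S^{ij}[\varphi]\,\partial_i\partial_j\N=0$. The terms containing $\dot\varphi$ cancel, and $\frac12S^{ij}[\varphi]\,\partial_i\partial_j|\nabla\varphi|^2=\nabla\cdot(\sigma_2\nabla\varphi)-3\sigma_3$. What remains is
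\beq
\label{phieq}
4\pi Ga\left[\dot\rho-\nabla\cdot(\rho\nabla\varphi)\right]+b\left(S^{ij}[\varphi]\,\partial_i\partial_jU-3\sigma_3\right)=0\,.
\eeq

For a static spherical body, set $v=\varphi'$. Then $r^2\sigma_2=(rv^2)'$, $3r^2\sigma_3=(v^3)'$ and $r^2S^{ij}[\varphi]\,\partial_i\partial_jU=2(rvU')'$. Integrating from a regular center, we get
\beq
\label{back}
r^2U'=(1-a)G\M-b\,rv^2\,,\qquad v\left(bv^2-2b\,rU'+4\pi Ga\,r^2\rho\right)=0\,.
\eeq
The screened branch is the one with $v\neq0$. For $a\neq0$ and $b\neq0$, it is given by
\beq
\label{vsol}
v^2=2\GN\left(\frac{\M}{r}+\frac{\epsilon}{a}\,\M'\right),\qquad
\GN=\frac{1-a}{1+2b}\,G\,,\qquad \epsilon=-\frac{a^2}{2b(1-a)}\,.
\eeq
It follows that $(1-a)U'=\GN[(1-a)\M/r^2+a\M'/r]$, and $\Phi'=(1-a)U'-avv'$ is exactly eq.~(\ref{law}). A finite nonzero $\epsilon$ means $a\neq0$ and $b\neq0$, which we assume from now on.

\subsection{Modified dispersion relation}

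Consider adiabatic perturbations proportional to $e^{i(\bm k\cdot\bm x-\omega t)}$, with $\bm k$ real and $k$ much larger than the inverse scale of variation of the background. We keep the leading order in $k$ in each equation, counting $\omega={\cal O}(k)$, $\delta\rho={\cal O}(1)$ and $\delta U,\delta\varphi={\cal O}(1/k)$. With $c_s$ the adiabatic sound speed, the fluid equations and eqs.~(\ref{Ueq}) and (\ref{phieq}) become
\begin{align}
\delta\ddot\rho&=c_s^2\nabla^2\delta\rho+a\rho\,\nabla^2(\partial_t-v\partial_r)\,\delta\varphi\,,\label{lin1}\\
\nabla^2\delta U&=-b\,S^{ij}[\varphi]\,\partial_i\partial_j\delta\varphi\,,\label{lin2}\\
A^{ij}\partial_i\partial_j\delta\varphi&=4\pi Ga\,(\partial_t-v\partial_r)\,\delta\rho+b\,S^{ij}[\varphi]\,\partial_i\partial_j\delta U\,,\label{lin3}
\end{align}
where
\beq
A^{ij}=4\pi Ga\rho\,\delta_{ij}+b\left(3C^{ij}-S^{ij}[U]\right)
\eeq
and $C^{ij}$ is the cofactor matrix of $\partial_i\partial_j\varphi$.

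All these matrices are diagonal in spherical coordinates. The radial and tangential eigenvalues are $(v^2/r^2,\,vv'/r)$ for $C^{ij}$ and $(2f'/r,\,f''+f'/r)$ for $S^{ij}[f]$. Eliminating $U$ with the second of eqs.~(\ref{back}), we find
\beq
A_r=\frac{2b\,v^2}{r^2}\,,\qquad A_t=\frac{2b\,vv'}{r}-2\pi Ga\,r\rho'\,,\qquad S_r=\frac{2v}{r}\,,\qquad S_t=v'+\frac vr\,.
\eeq

Let $\theta$ be the angle between $\bm k$ and the radial direction, and define
\beq
\label{qdef}
q=A_r\cos^2\theta+A_t\sin^2\theta+b^2\left(S_r\cos^2\theta+S_t\sin^2\theta\right)^2,\qquad u=v\cos\theta\,,\qquad g=4\pi Ga^2\rho\,.
\eeq
Equations (\ref{lin2}) and (\ref{lin3}) give $k^2q\,\delta\varphi=4\pi iGa\,(\omega+ku)\,\delta\rho$. Equation (\ref{lin1}) gives $(\omega^2-c_s^2k^2)\,\delta\rho=-ia\rho k^2(\omega+ku)\,\delta\varphi$. The dispersion relation is therefore
\beq
\label{disp}
q\left(\omega^2-c_s^2k^2\right)=g\,(\omega+ku)^2\,.
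\eeq

For radial waves $q=2b(1+2b)v^2/r^2$, so that $gu^2/q=-4\pi\GN\epsilon\,r^2\rho$. If one drops $\omega$ on the right-hand side of eq.~(\ref{disp}), which amounts to treating the scalar as static, one recovers the squared speed $c_s^2-4\pi\GN\epsilon\,r^2\rho$ of Ref.~\cite{BL}.

The discriminant of eq.~(\ref{disp}) is $4k^2q\,[\,qc_s^2+g(u^2-c_s^2)\,]$. The frequencies are thus complex if and only if
\beq
\label{crit}
q\ \text{ lies strictly between }\ 0\ \text{ and }\ g\left(1-\frac{u^2}{c_s^2}\right).
\eeq
In that case one root has a positive imaginary part proportional to $k$. This is a gradient instability: the linearized equations are not hyperbolic, and the growth rate is unbounded at short wavelengths.

\subsection{Instability for $\epsilon\neq0$}
\label{sec:inst}

We say that a star has a gaseous envelope if $\rho$, $\rho'$ and $c_s$ tend to zero at its surface. Nothing is assumed about the core. The condition holds whenever the outermost layers follow a polytrope with $n>1$ and have a bounded adiabatic exponent. Indeed, eq.~(\ref{weq}) gives
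\beq
\left(\frac{\dd h}{\dd\rho}-4\pi\GN\epsilon\,r^2\right)\rho'=-\frac{\GN\M}{r^2}+8\pi\GN\epsilon\,r\rho\,,
\eeq
and $\dd h/\dd\rho$ diverges as $\rho\to0$. The usual models of convective, radiative and degenerate envelopes are of this type. Our main result is the following.
\begin{quote}
\emph{Let $\epsilon\neq0$ and $-1/2<b<4$. In any static spherical star with a gaseous envelope, on the screened branch, and at every radius close enough to the surface, there is an open band of directions in which sound waves have a gradient instability.}
\end{quote}

To see this, let $r\to R$. By eq.~(\ref{vsol}), $v^2\to v_R^2\equiv2\GN M/R$ and $rv'/v\to-1/2$. Hence $g\to0$ and, uniformly in $\theta$,
\beq
\label{qR}
q\to q_R(\theta)=\frac{b\,v_R^2}{R^2}\left[3\cos^2\theta-1+\frac b4\left(1+3\cos^2\theta\right)^2\right].
\eeq
The bracket equals $2(1+2b)>0$ at $\theta=0$ and $b/4-1<0$ at $\theta=\pi/2$. It is quadratic in $\cos^2\theta$, so it has exactly one zero between these directions, at
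\beq
\cos^2\theta_0=\frac{3-\sqrt{1+2b}}{3\left(1+\sqrt{1+2b}\right)}>0\,.
\eeq
By continuity, for every $r$ close enough to $R$ there is an angle $\theta(r)$ at which $q=-g$, and $\theta(r)\to\theta_0$. Since $a\neq0$ and $\rho>0$ inside the star, $g$ is not zero. In this direction eq.~(\ref{disp}) reads $\omega^2+(\omega+ku)^2=c_s^2k^2$, whose roots are
\beq
\label{roots}
\omega=\frac k2\left(-u\pm i\sqrt{u^2-2c_s^2}\right).
\eeq
As $r\to R$, we have $u^2\to v_R^2\cos^2\theta_0>0$ and $c_s\to0$, so the roots are complex. Condition (\ref{crit}) is open and therefore also holds in neighboring directions. This proves the statement.

Several features of the instability can be read from these formulas.
\begin{itemize}
\item The growth rate does not vanish with $\epsilon$. For small $b$, the angle $\theta_0$ is close to $55^\circ$, and eq.~(\ref{roots}) gives ${\rm Im}\,\omega\simeq k\sqrt{\GN M/6R}$ near the surface. What shrinks with $\epsilon$ is the width of the band, which eqs.~(\ref{crit}) and (\ref{qR}) give as $\Delta\theta\sim|\epsilon|\,\GN\rho r^2/c_s^2$.
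\item The sign of $\epsilon$ is irrelevant, because $q$ takes both signs. The unstable mode has $\delta\rho\neq0$. Its phase velocity is of the order of the escape velocity, so it lies within the nonrelativistic regime.
\item The effect is not confined to a thin layer. Take the theories beyond Horndeski with luminal gravitational waves, for which $b=-a$ and $\epsilon\simeq a/2$ at small $a$. To first order in $b$,
\[
q|_{\theta=\pi/2}=8\pi\GN b\left(2\rho+\tfrac34r\rho'-\tfrac13\bar\rho\right),\qquad \bar\rho\equiv\frac{3\M}{4\pi r^3}\,,
\]
while $q|_{\theta=0}$ has the sign of $b$. Thus $q$ changes sign wherever $\rho'\leq0$ and $\rho<\bar\rho/6$. By eq.~(\ref{crit}), such a radius is unstable unless $u^2=c_s^2$ exactly at the zero of $q$.
\end{itemize}

The indefinite sign of $q_R$ is a property of the scalar in vacuum, and it is in line with the angular instability of stealth black holes found in Ref.~\cite{TM}. Equation (\ref{disp}) shows that the coupling responsible for $\epsilon$ transmits it to the stellar fluid already at Newtonian order, where the kinetic term of the scalar plays no role. In Horndeski theories $a=0$, and sound decouples at this order.

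Finally, the condition $-1/2<b<4$ is mild. As shown in appendix \ref{app:region}, it holds in every theory with $\epsilon>0$ and in every theory with small couplings. The theories that violate it, and pass the gravitational wave speed and binary pulsar tests, have $\epsilon<-0.87$, far outside the range allowed by white dwarfs \cite{SSL}.

\section{Summary}
\label{sec:summary}

We have determined the range of $\epsilon$ in which the law (\ref{law}) admits stars. The virial theorem gives $\epsilon>-4$ for any kind of matter. Combined with the bound of Ref.~\cite{Saito}, this is optimal: for a broad class of equations of state, stars exist at all central densities precisely when $-4<\epsilon<1/6$. We have also found all the values of $(n,\epsilon)$ for which the modified Lane-Emden equation describes a finite star.

In the theories that produce this law, stability is far more restrictive than existence. Sound obeys the anisotropic dispersion relation (\ref{disp}), which has complex roots in any gaseous envelope when $\epsilon\neq0$ and $-1/2<b<4$. All positive values of $\epsilon$ are thereby excluded, and so are all negative values that observations have not already ruled out.

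The instability is a statement about the linearized classical equations at short wavelengths, and we have not followed its nonlinear evolution. The unstable band narrows with $|\epsilon|$. If new operators modify the theory below some length, a small enough $|\epsilon|$ may survive, and finding that threshold would require a global mode analysis. We make no claim about stability for $b$ outside $(-1/2,4)$. The theories with $b=0$ obey a different force law \cite{HKY,CLV} and are not covered either.

\appendix

\section{The parameters $a$ and $b$}
\label{app:eft}

\subsection{Reduction of the effective action}

We start from the unitary gauge action of quadratic class Ia theories, eqs.~(3) and (5) of Dima and Vernizzi \cite{DV}. Well inside the Vainshtein radius, the terms containing the Hubble rate and the time dependence of the coefficients are negligible, and
\begin{align}
S_g=\frac{M_*^2}{2}\int\dd^4x\sqrt h\,\Big\{&-\left[1+(1-\alpha_V)\delta N\right]K_2+\left[c_T^2+(1+\alpha_H)\delta N\right]{}^{(3)}\!R\nonumber\\
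&+4\beta_1KV+\beta_2V^2+\beta_3\,\partial_i\ln N\,\partial^i\ln N\Big\}\,.\label{eft}
\end{align}
Here $N=1+\delta N$ is the lapse, $h_{ij}$ the spatial metric, $K_2=K^2-K_{ij}K^{ij}$ and $V=(\dot N-N^i\partial_iN)/N$. Degeneracy imposes
\beq
\beta_2=-6\beta_1^2\,,\qquad\beta_3=-2\beta_1\left[2(1+\alpha_H)+\beta_1c_T^2\right].
\eeq
Matter is minimally coupled, and the speed of light is unity.

Let $\eta\ll1$ be the escape velocity, and measure lengths in units of the size of the body. We count $N^i$, $K_{ij}$, $\partial_t$ and the fluid velocity as ${\cal O}(\eta)$. We count $\delta N$, $h_{ij}-\delta_{ij}$ and $\rho/M_*^2$ as ${\cal O}(\eta^2)$. The Newtonian action is of order $\eta^4$. Operators with additional powers of $\delta N$, which are omitted in eq.~(\ref{eft}), are of higher order.

We first remove $\beta_1$ by setting $h_{ij}=e^{2\beta_1\delta N}\tilde h_{ij}$. To the required order,
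\begin{align}
K^i{}_j&=\tilde K^i{}_j+\beta_1V\delta^i_j\,,\qquad K_2=\tilde K_2+4\beta_1V\tilde K+6\beta_1^2V^2\,,\\
\sqrt h\;{}^{(3)}\!R&=e^{\beta_1\delta N}\sqrt{\tilde h}\left[{}^{(3)}\!\tilde R-4\beta_1\tilde\nabla^2\delta N-2\beta_1^2(\tilde\nabla\delta N)^2\right].
\end{align}
The terms containing $V$ cancel. After an integration by parts, the coefficient of $(\tilde\nabla\delta N)^2$ is $4\beta_1(1+\alpha_H)+2c_T^2\beta_1^2+\beta_3=0$. With $E_2=N^2\tilde K_2$, which does not depend on the lapse, we are left with
\beq
\label{eft2}
S_g=\frac{M_*^2}{2}\int\dd^4x\sqrt{\tilde h}\left[-(1-f_*\delta N)E_2+(c_T^2+\kappa\,\delta N)\,{}^{(3)}\!\tilde R\right],
\eeq
where
\beq
f_*=1+\alpha_V-3\beta_1\,,\qquad \kappa=1+\alpha_H+c_T^2\beta_1\,.
\eeq

Assume $\kappa\neq0$ and define $\N=\kappa\,\delta N$. Consider the auxiliary metric with spatial part $\tilde h_{ij}$, shift $N^i$, lapse $1+\N/c_T^2$ and light speed $c_T$. Its Einstein-Hilbert action, with Newton constant $G=c_T^2/8\pi M_*^2$, is eq.~(\ref{eft2}) with $f_*\delta N$ replaced by $\N/c_T^2$. Nonrelativistic matter couples to the physical lapse through $-\rho\,\delta N$, whereas minimal coupling to the auxiliary metric would give $-\rho\N$. The shift enters both couplings in the same way, and the difference between $h_{ij}$ and $\tilde h_{ij}$ does not affect matter at this order. The theory is therefore general relativity for the auxiliary metric, plus
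\beq
\label{extra}
\Delta{\cal L}=\left(1-\frac1\kappa\right)\rho\,\N+\frac{M_*^2}{2}\left(\frac{f_*}{\kappa}-\frac{1}{c_T^2}\right)E_2\,\N\,.
\eeq

We now pass to the Newtonian gauge of the auxiliary metric, with potential $U$. The slices of constant scalar field become $t+\varphi/c_T^2={\rm const}$, where $\varphi={\cal O}(\eta)$. At leading order, their lapse gives $\N=U-\dot\varphi+\frac12|\nabla\varphi|^2$. Their extrinsic curvature is $-\partial_i\partial_j\varphi$, so that $E_2=2\sigma_2$. Thus $\Delta{\cal L}$ depends on the metric only through $U$. The other metric components are eliminated as in general relativity, and we obtain eq.~(\ref{lag}) with
\beq
\label{ab}
1-a=\frac1\kappa\,,\qquad 1+2b=\frac{c_T^2f_*}{\kappa}\,.
\eeq
Substitution in eq.~(\ref{vsol}) gives
\beq
\label{epsEFT}
\GN=\frac{1}{8\pi M_*^2f_*}\,,\qquad \epsilon=\frac{(\kappa-1)^2}{\kappa-c_T^2f_*}\,.
\eeq
These agree with the spherical results of Ref.~\cite{DV}, where $\gamma_1=-\epsilon$. For $\beta_1=0$ they reduce to those of Ref.~\cite{Saito}, whose parameter $\alpha_B$ equals $\alpha_V$ for the Lagrangian considered there.

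\subsection{Parameter region covered by the instability}
\label{app:region}

Healthy tensor modes require $M_*^2>0$ and $c_T^2>0$, and attractive gravity requires $f_*>0$. By eq.~(\ref{ab}), the condition $-1/2<b<4$ is then equivalent to
\beq
\label{region}
\kappa>\tfrac19\,c_T^2f_*\,.
\eeq
It holds near general relativity, where $\kappa$, $c_T$ and $f_*$ are close to $1$. It also holds whenever $\epsilon>0$, since eq.~(\ref{epsEFT}) then gives $\kappa>c_T^2f_*$.

The gravitational wave speed and the Hulse-Taylor pulsar give $c_T^2f_*<1.01$ \cite{DV,BPV}. If eq.~(\ref{region}) fails, we then have $\kappa<0.113$ and
\beq
-\epsilon=\frac{(1-\kappa)^2}{c_T^2f_*-\kappa}>\frac{(1-\kappa)^2}{1.01-\kappa}>0.87\,.
\eeq

\section{Finite radius for $-4<\epsilon<1/6$}
\label{app:exist}

Here we prove the statement of section \ref{sec:exist}. We use units in which $4\pi\GN=1$ and set $m=\M/4\pi$. Equation (\ref{weq}) takes the form $w'=-m/r^2$, with $w=h-\epsilon r^2\rho$ and $m'=r^2\rho$. Equivalently,
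\beq
\label{ode}
D\rho'=-\frac{m}{r^2}+2\epsilon\,r\rho\,,\qquad D\equiv h_\rho(\rho)-\epsilon r^2\,,\qquad h_\rho\equiv\frac{\dd h}{\dd\rho}=\frac1\rho\frac{\dd P}{\dd\rho}>0\,.
\eeq

We may lower $\gamma$ in condition (i) so that $\nu\equiv1/(\gamma-1)$ lies in $(1,5)$. This condition gives $P(\sigma)\leq P(\rho)(\sigma/\rho)^\gamma$ for $\sigma\leq\rho$. Since $h=P/\rho+\int_0^\rho P(\sigma)\,\sigma^{-2}\dd\sigma$, it follows that
\beq
\label{eos}
P\leq\rho h\leq(1+\nu)P<6P\,,\qquad h\leq C\rho^{1/\nu}\quad\text{for }\rho\leq\rho_{\rm c}\,.
\eeq
Here and below, $C$ denotes a positive constant independent of $r$.

\paragraph{Solution near the center.}
Since $D>0$ at the center, the definition of $w$ can be inverted there as $\rho=F(r,w)$, with $F$ continuously differentiable. The problem becomes the Volterra equation
\beq
w(r)=h(\rho_{\rm c})-\int_0^r s\left(1-\frac sr\right)F\big(s,w(s)\big)\,\dd s\,,
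\eeq
which has a unique local solution. By eq.~(\ref{ode}), $D\rho'=-(1/3-2\epsilon)\rho_{\rm c}r+o(r)$. For $\epsilon>1/6$, the pressure therefore increases outward, as found in Ref.~\cite{Saito}. For $\epsilon=1/6$, the local solution is $\rho=\rho_{\rm c}$. Together with eq.~(\ref{hardy}), this shows that the condition (\ref{window}) is necessary.

Assume now that (\ref{window}) holds. Let $[0,R)$ be the maximal interval on which the solution exists with $\rho>0$ and $D>0$. On this interval it is unique. As long as $\rho$ has been decreasing, $m\geq\rho r^3/3$, and so
\beq
\label{mono}
D\rho'\leq-\left(\tfrac13-2\epsilon\right)r\rho<0\,.
\eeq
Hence $\rho'$ cannot reach zero, and eq.~(\ref{mono}) holds throughout $(0,R)$.

\paragraph{If $R$ is finite, it is the surface.}
Suppose that $R<\infty$ and that $\rho$ tends to some $\rho_1>0$ there. The solution could be continued unless $D\to0$, which requires $\epsilon>0$ and $h_\rho(\rho_1)=\epsilon R^2$. Condition (ii) gives $h_\rho(\rho(r))\leq h_\rho(\rho_1)$, so that $0<D\leq\epsilon(R^2-r^2)$. By eq.~(\ref{mono}), we then have $-\rho'\geq C/(R-r)$ near $R$. This is not integrable, whereas $\rho$ is bounded. Therefore $\rho\to0$ at $R$, and the solution is a star.

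\paragraph{$R$ cannot be infinite.}
Suppose that $R=\infty$. We first note that $w>0$. This is clear for $\epsilon\leq0$. For $\epsilon>0$, condition (ii) says that $h$ is concave, so $h\geq\rho h_\rho$ and $w\geq\rho D>0$. Integrating $w'=-m/r^2$ outward, we deduce
\beq
\label{wlow}
w(r)\geq\int_r^\infty\frac{m(s)}{s^2}\,\dd s\geq\frac{m(r)}{r}\,.
\eeq

Because $\epsilon>-4$, we can choose $\mu$ with $\max(0,-\epsilon)<\mu<4$. The positive function $y=rw$ satisfies
\beq
y''+\frac{\rho}{w}\,y=0\,.
\eeq
Every solution of $z''+z/(\mu r^2)=0$ has arbitrarily large zeros, since $1/\mu>1/4$. If $\rho/w$ exceeded $1/(\mu r^2)$ at all large $r$, Sturm's comparison theorem would force $y$ to vanish. There is thus a sequence $r_j\to\infty$ on which $w\geq\mu r^2\rho$, that is,
\beq
\label{seq}
(\mu+\epsilon)\,r^2\rho\leq h\,.
\eeq
Combined with eq.~(\ref{eos}), this gives $\rho^{1-1/\nu}\leq Cr^{-2}$, and hence $h\leq Cr^{-2/(\nu-1)}$ on the sequence.

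We finally use the function $J$ of eq.~(\ref{poho}), which in the present units is
\beq
\frac{J}{4\pi}=2r^3P-\epsilon\,r\,(r^2\rho)^2-m\left(w-\frac mr\right).
\eeq
The last term is nonpositive by eq.~(\ref{wlow}). Using $P\leq\rho h$ and eq.~(\ref{seq}), we find
\beq
J(r_j)\leq C\,r_j\,h^2\leq C\,r_j^{\,1-4/(\nu-1)}\longrightarrow0\,,
\eeq
because $\nu<5$. On the other hand, $J(0)=0$, and eqs.~(\ref{poho}) and (\ref{eos}) show that $J$ is strictly increasing. This is a contradiction, so $R$ is finite.

\end{document}
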